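# Extinction by a Distant Generation: The Complexity of Finite Horizon Branching and Control

Claude

*Autonomous unpublished manuscript*

Abbreviated title: Finite Horizon Branching and Control

*Key words and phrases*: Multitype Galton–Watson process, extinction time, Markov decision process, optimal stopping, value iteration, approximation scheme, #P-hardness.

**Abstract**

The probability that a multitype Galton–Watson process eventually dies out can be computed to any number of digits in polynomial time. We settle the corresponding question for the probability that it has died out by generation $T$, where $T$ is written in binary. This probability can be found to within $\varepsilon$ in time polynomial in the size of the process, $\log T$ and $1/\varepsilon$, even when a controller chooses the offspring distributions. On the other hand, $1/\varepsilon$ cannot be replaced by $\log(1/\varepsilon)$ unless all counting problems in #P are solvable in polynomial time. The same two statements hold for the mean extinction time of a subcritical process. The method also gives a fully polynomial approximation scheme for finite horizon Markov decision processes with nonnegative rewards, whose exact solution is EXPTIME-complete. No discounting, mixing or distance from criticality is assumed in the finite horizon results.

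AMS subject classification: Primary: 60J80, 90C40. Secondary: 60G40, 68Q17.

## 1. Introduction and Summary

Two standard computations in applied probability consist of applying one map $T$ times. Iterating the offspring generating function gives the probability that a branching process is extinct at generation $T$. Iterating the Bellman operator gives the value of a stopping or control problem with horizon $T$. Near criticality, or when some transitions are rare, the interesting values of $T$ are exponentially large in the description of the model, and step by step iteration is of no use. For a Markov chain one squares the transition matrix repeatedly. The question treated here is whether there is a substitute when the map is nonlinear.

The infinite horizon is well understood. Etessami, Stewart and Yannakakis (2017, 2020) compute eventual extinction probabilities, with or without a controller, to $j$ binary digits in polynomial time. Less is known for a finite horizon given in binary. Papadimitriou and Tsitsiklis (1987) left its complexity open for Markov decision processes, and Balaji, Kiefer, Novotný, Pérez and Shirmohammadi (2019) proved that finding an exactly optimal action is EXPTIME-complete. Tseng (1990) approximates the value in time proportional to $\log T$, but under a contraction hypothesis, and his running time depends on the contraction factor. Zhang, Ji and Du (2022) compare finite horizon policies with stationary ones, in order to remove the horizon from bounds on sample size. We know of no earlier polynomial time approximation without such a hypothesis, either for decision processes or for uncontrolled branching processes.

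Section 2 describes the models and the property they share. In Section 3 we show that $T$ iterations can be replaced by a number of infinite horizon problems which is polynomial in $\log T$. Replacing a fixed horizon by a sum of memoryless ones is due, in optimal stopping, to Carr (1998); see also Bouchard, El Karoui and Touzi (2005). The two-index recursion in our proof follows Crandall and Liggett (1971). What is added is an error bound which involves no rate of the process and which holds in relative terms, as branching requires. Section 4 contains examples.

Section 5 gives the algorithms for survival probabilities (Theorem 5.2) and mean extinction times (Theorem 5.3). Section 6 treats rewards and optimal stopping (Theorem 6.1). In Section 7 we prove that high precision is #P-hard, already without a controller (Theorem 7.1).

## 2. Basic Concepts

Inequalities between vectors are coordinatewise, and $\mathbf 1$ is the vector of ones. The *size* of a model is the length of its description, with all probabilities and rewards rational and all integers in binary.

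**(a) Branching processes.** There are $n$ types. Each type $i$ has a finite set of actions, and action $a$ specifies an offspring distribution on $\{0,1,\dots\}^n$, given as a finite list, with generating function $f_{ia}$. A controller who sees the past chooses an action for each individual. Given the actions, individuals reproduce independently. With one action per type this is the multitype Galton–Watson process.

Let $\tau$ be the index of the first empty generation. The controller wishes either to maximize or to minimize $P(\tau>t)$, and we write opt for max or min accordingly. Let $u_t(i)$ be the optimal probability, starting from one individual of type $i$. Then
$$
u_0=\mathbf 1,\qquad u_{t+1}=F(u_t),\qquad F_i(u)=\operatorname*{opt}_a\,[1-f_{ia}(\mathbf 1-u)]. \tag{2.1}
$$
Indeed, by induction the optimal extinction probability of a population is the product of those of its members, since a product of nonnegative factors is optimized factor by factor.

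Let $m\ge1$ bound the number of children of an individual. Then on $[0,1]^n$
$$
\|F(u)-F(u')\|_\infty\le m\|u-u'\|_\infty . \tag{2.2}
$$
We extend $F$ to $[0,\infty)^n$ by $F(u)=F(u\wedge\mathbf 1)$.

We shall use the following result.

**Theorem A** (Etessami, Stewart and Yannakakis (2020)). *Let $P_{ia}$ be polynomials, each having nonnegative rational coefficients with sum at most one. Consider the system $q_i=\max_aP_{ia}(q)$, $1\le i\le n$, or the same system with min throughout. Its least solution in $[0,1]^n$ can be computed to within $2^{-j}$ in time polynomial in $j$ and the size of the system.*

**(b) Markov decision processes.** There are $n$ states. Action $a$ in state $i$ earns $r_{ia}\ge0$ and leads to state $l$ with probability $P_{ial}$, where $\sum_lP_{ial}\le1$. The optimal expected total reward $V_t$ in $t$ steps satisfies
$$
V_0=0,\qquad V_{t+1}=F(V_t),\qquad F_i(x)=\operatorname*{opt}_a\Big[r_{ia}+\sum_lP_{ial}x_l\Big]. \tag{2.3}
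$$
Optimal stopping of a Markov chain with a nonnegative payoff is the case of two actions, one of which collects the payoff and ends the process. A *discounted* infinite horizon problem is a linear program (see Puterman (1994)), and so can be solved exactly in polynomial time.

**(c) The common property.** Call a map $G$ of $[0,\infty)^n$ into itself *admissible* if
$$
x\le y\ \Rightarrow\ G(x)\le G(y),\qquad\text{and}\qquad G(sx)\ge sG(x)\ \text{ for } 0\le s\le 1. \tag{2.4}
$$
Equivalently, the second condition says that $G(rx)\le rG(x)$ for $r\ge1$.

The map (2.3) is clearly admissible. So is (2.1). To see this, mark each child of type $l$ independently with probability $u_l$. Then $1-f_{ia}(\mathbf 1-u)$ is the probability that some child is marked. If each mark is retained with probability $s$, this probability is multiplied by at least $s$. Taking opt, and extending by $u\wedge\mathbf 1$, both preserve (2.4).

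For strictly positive vectors let
$$
d(x,y)=\max_i|\log(x_i/y_i)|
$$
be the metric of Thompson (1963). By (2.4), an admissible map with strictly positive values does not increase $d$.

## 3. Randomizing the Horizon

Throughout this section $G$ is admissible and has strictly positive values. Given $0<p<1$ and a strictly positive vector $y$, let $J(y)$ denote a solution $z$ of
$$
z=(1-p)G(z)+py. \tag{3.1}
$$
This is the value of a problem with a geometric horizon and terminal payoff $y$. Existence will be checked in each application.

**Lemma 3.1.** *Let $y,y',z,z'$ be strictly positive, with*
$$
z\le(1-p)G(z)+py,\qquad z'\ge(1-p)G(z')+py'.
$$
*If $y\le ry'$ and $r\ge1$, then $z\le rz'$. In particular $J(y)$ is unique, and $J$ does not increase $d$.*

PROOF: Suppose that $R=\max_iz_i/z_i'>r$. Then $z\le(1-p)RG(z')+pry'$, and the right side is strictly smaller than $Rz'$ in every coordinate. This contradicts the definition of $R$. ∎

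If $G(x_0)\le x_0$, the orbit $x_t=G^t(x_0)$ decreases, and if $G(x_0)\ge x_0$ it increases. In either case we call it *monotone*. Such an orbit cannot move quickly on a logarithmic time scale.

**Lemma 3.2.** *Let $x_0,\dots,x_{2T}$ be a monotone orbit in $[\alpha,\beta]^n$, where $\alpha>0$ and $\log(\beta/\alpha)\le\Lambda$. Then*
$$
d(x_s,x_t)\le n\Lambda\log(t/s),\qquad 1\le s\le t\le 2T. \tag{3.2}
$$

PROOF: The numbers $\omega_t=d(x_t,x_{t+1})$ are nonincreasing. As each coordinate is monotone,
$$
\sum_{t<2T}\omega_t\le\sum_i|\log(x_{2T}(i)/x_0(i))|\le n\Lambda .
$$
Thus $\omega_t\le n\Lambda/(t+1)$, and summing gives (3.2). ∎

**Theorem 3.3.** *Let $x_t=G^t(x_0)$ be a monotone orbit, $0<\varepsilon\le1$ and $\Lambda\ge1$. Let $k$ and $T$ be integers with*
$$
192\,n^2\Lambda^2\varepsilon^{-2}\big(\Lambda+\log(4/\varepsilon)\big)\le k\le T. \tag{3.3}
$$
*Put $p=k/(T+k)$, $y_0=x_0$ and $y_l=J(y_{l-1})$. Suppose that $x_0,\dots,x_{2T}$ and $y_0,\dots,y_k$ lie in $[\alpha,\beta]^n$, where $\alpha>0$ and $\log(\beta/\alpha)\le\Lambda$. Then*
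$$
d(y_k,x_T)\le\varepsilon .
$$

PROOF: Let $N$ be the number of failures before the $k$th success in Bernoulli trials with success probability $p$. Then $EN=T$. Put
$$
\delta=\frac{\varepsilon}{4n\Lambda},\qquad t_-=\lceil(1-\delta)T\rceil,\qquad t_+=\lceil(1+\delta)T\rceil .
$$

We first bound the tails of $N$. With $\mu=T/k\ge1$ we have $Ee^{sN}=[1-\mu(e^s-1)]^{-k}$. For $|s|\le1/(4\mu)$, the inequalities $e^s-1\le s+s^2$, $|e^s-1|\le\frac54|s|$ and $-\log(1-x)\le x+x^2$ (for $|x|\le\frac12$) give
$$
\log Ee^{sN}\le k(\mu s+3\mu^2s^2).
$$
Markov's inequality with $s=\pm\delta/(6\mu)$, followed by (3.3), yields
$$
\max\{P(N<t_-),\,P(N\ge t_+)\}\le e^{-\delta^2k/12}\le\xi:=\tfrac14\varepsilon e^{-\Lambda}. \tag{3.4}
$$

Next define
$$
R(l,t)=1\vee\max_i\frac{y_l(i)}{x_t(i)},\qquad S(l,t)=1\wedge\min_i\frac{y_l(i)}{x_t(i)} .
$$
For $l,t\ge1$, admissibility gives $G(y_l)\le R(l,t-1)x_t$. Substitute this in (3.1), and argue in the same way for $S$. We obtain
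$$
\begin{aligned}
R(l,t)&\le(1-p)R(l,t-1)+pR(l-1,t),\\
S(l,t)&\ge(1-p)S(l,t-1)+pS(l-1,t).
\end{aligned}\tag{3.5}
$$
Start a walk at $(k,t)$ which lowers its first coordinate with probability $p$, and its second otherwise. Stop it when a coordinate vanishes. It ends on the axis $l=0$ if $N<t$, and on the axis $t=0$ if $N\ge t$. By (3.5), $R(k,t)$ is at most, and $S(k,t)$ at least, the expected value of the same function at the endpoint. Note that $R\le e^\Lambda$ and $S\ge0$ throughout.

Suppose the orbit decreases. Lemma 3.1, with $z'=y'=x_0$, shows by induction that $y_l\le x_0$. Hence $R(l,0)=1$. Also $S(0,t)=1$, since $x_t\le x_0$. By (3.4),
$$
(1-\xi)\,x_{t_+}\le y_k\le(1+\xi e^\Lambda)\,x_{t_-}. \tag{3.6}
$$
If the orbit increases, then in the same way $S(l,0)=1$ and $R(0,t)=1$, and (3.6) holds with $t_-$ and $t_+$ interchanged.

Finally, $T\ge k\ge1/\delta$, so $t_+\le(1+2\delta)T\le2T$. Lemma 3.2 gives $d(x_{t_\pm},x_T)\le2n\Lambda\delta=\varepsilon/2$. Both $-\log(1-\xi)$ and $\log(1+\xi e^\Lambda)$ are at most $\varepsilon/2$, and the theorem follows. ∎

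REMARKS:

**3.1** The $y_l$ need not be found exactly. Suppose $\hat y_0=x_0$ and $d(\hat y_l,J(\hat y_{l-1}))\le\varepsilon/k$ for each $l$. Then $d(\hat y_k,x_T)\le2\varepsilon$, by Lemma 3.1. For vectors in $[\alpha,\infty)^n$ an absolute error of $\alpha\varepsilon/k$ per step is enough. Thus each $\hat y_l$ may be rounded, and the number of digits does not grow with $l$.

**3.2** If $T$ is smaller than the left side of (3.3), we iterate $G$ directly, with an error of at most $\varepsilon/T$ in $d$ at each step. In either case the number of steps is polynomial in $n$, $\Lambda$ and $1/\varepsilon$.

## 4. Examples

EXAMPLE 4.1: Consider one type, which has one child with probability $1-1/L$ and none otherwise. Here $F(u)=(1-1/L)u$ on $[0,1]$, and using $F$ in (3.1) gives
$$
u_T=(1-1/L)^T,\qquad y_k=\Big(1+\frac{T}{kL}\Big)^{-k}.
$$
For large $L$, a single geometric horizon gives $1/(1+T/L)$ in place of $e^{-T/L}$. With $k$ phases the error in the logarithm is about $(T/L)^2/(2k)$. It depends on how far the orbit has moved, and not on $L$ separately.

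EXAMPLE 4.2: Let the ancestor have $2^h$ children of the type just described. Then
$$
u_{t+1}=1-\big[1-(1-1/L)^t\big]^{2^h}.
$$
For large $L$ and $h$, this falls from nearly one to nearly zero in a window of length $O(L)$ around $hL\log2$. The relative width of the window is of order $1/h$. So two types suffice to produce a sharp cutoff, and the factor $\Lambda$ in Lemma 3.2 cannot be omitted.

## 5. Survival Probabilities and Extinction Times

The orbit (2.1) is monotone, but its coordinates may vanish or be doubly exponentially small, so Theorem 3.3 does not apply directly. We therefore make each individual immortal with a small probability $\theta$. Put
$$
G(u)=\theta\mathbf 1+(1-\theta)F(u),\qquad v_t=G^t(\mathbf 1). \tag{5.1}
$$
The map $G$ is admissible, and $v_t$ decreases in $[\theta,1]^n$.

The obvious estimate of the effect of this change is of order $\theta m^T$, which would make $\log(1/\theta)$ exponential in the input. The next lemma replaces the exponent $T$ by $n$.

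**Lemma 5.1.** *Let $\Gamma>m+1$ and $\eta=(m+1)/\Gamma$. For all $t\ge0$,*
$$
u_t\le v_t\le(1-\eta)^{-t}u_t+\theta\Gamma^n\mathbf 1. \tag{5.2}
$$

PROOF: The first inequality holds because $G\ge F$.

For the second, we construct increasing sets $D_t$ of types. Let $D_{-1}=\emptyset$. At time $t$ start with $D=D_{t-1}$, and add types one at a time as long as some $i\notin D$ has $v_t(i)\le\theta\Gamma^{|D|+1}$. Call the resulting set $D_t$. Since $v_t$ decreases in $t$,
$$
v_t(i)\le\theta\Gamma^{|D_t|}\ \text{ for } i\in D_t,\qquad v_t(i)>\theta\Gamma^{|D_t|+1}\ \text{ for } i\notin D_t. \tag{5.3}
$$
Let $w_t$ be $v_t$ with its coordinates in $D_t$ replaced by zero. For $i\notin D_{t+1}$, (2.2) and (5.3) give
$$
\begin{aligned}
v_{t+1}(i)&\le\theta+F_i(v_t)\\
&\le(m+1)\theta\Gamma^{|D_{t+1}|}+F_i(w_t)\\
&\le\eta\, v_{t+1}(i)+F_i(w_t).
\end{aligned}
$$
Hence $F(w_t)\ge(1-\eta)w_{t+1}$. As $u_0\ge w_0$, induction and (2.4) give $u_t\ge(1-\eta)^tw_t$. Finally $v_t\le w_t+\theta\Gamma^n\mathbf 1$, by (5.3). ∎

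EXAMPLE 5.1: Let each type $i<n$ have $m$ children of type $i+1$, and let type $n$ have none. For $t\ge n$ we have $u_t(1)=0$, while $v_t(1)\ge1-(1-\theta)^{m^{n-1}}$. Thus $\theta$ must in general be exponentially small in $n$.

**Theorem 5.2.** *There is a deterministic algorithm which, given a controlled or uncontrolled branching process, integers $T,j\ge1$ and a rational $0<\varepsilon\le1$, computes $\hat u$ with*
$$
|\hat u(i)-u_T(i)|\le\varepsilon\,u_T(i)+2^{-j},\qquad i=1,\dots,n.
$$
*Its running time is polynomial in the size of the process, $\log T$, $j$ and $1/\varepsilon$.*

PROOF: We may assume that $1/\varepsilon$ is an integer. Put
$$
\varepsilon'=\varepsilon/10,\qquad \Gamma=(m+1)T/\varepsilon',\qquad \theta=2^{-j-2}\Gamma^{-n}.
$$
Then $(1-\eta)^{-T}\le(1-\varepsilon')^{-1}\le e^{2\varepsilon'}$, and Lemma 5.1 gives
$$
u_T\le v_T\le e^{2\varepsilon'}u_T+2^{-j-2}\mathbf 1. \tag{5.4}
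$$

We apply Theorem 3.3 to (5.1), with $x_0=\mathbf 1$, accuracy $\varepsilon'$, $[\alpha,\beta]=[\theta,1]$ and
$$
\Lambda=\log(1/\theta)=O\big(j+n\log(mT/\varepsilon')\big).
$$
Thus $k$ can be taken polynomial in the stated quantities.

For $y\in[\theta,1]^n$, the right side of (3.1) is a continuous map of $[\theta,1]^n$ into itself. So $J(y)$ exists and lies in this cube. In terms of $q=\mathbf 1-z$, equation (3.1) reads
$$
q_i=\operatorname*{opt}_a{}'\,\big[(1-p)(1-\theta)f_{ia}(q)+p(1-y_i)\big], \tag{5.5}
$$
where opt$'$ is min if opt is max, and conversely. This is a system of the kind in Theorem A. Any solution in $[0,1]^n$ gives a strictly positive solution of (3.1). By Lemma 3.1, the least solution is therefore $\mathbf 1-J(y)$.

Compute each $\hat y_l$ by Theorem A to the absolute accuracy in Remark 3.1, round it, and truncate it to $[\theta,1]^n$. All $k$ systems then have polynomial size. In the case of Remark 3.2 we evaluate $G$ instead, computing powers by repeated squaring with rounding.

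In both cases we obtain, in polynomial time, $\hat u$ with $d(\hat u,v_T)\le2\varepsilon'$. By (5.4),
$$
e^{-2\varepsilon'}u_T\le\hat u\le e^{4\varepsilon'}u_T+2^{-j}\mathbf 1,
$$
which proves the theorem. ∎

An uncontrolled process is called subcritical if its mean matrix $M$ has spectral radius less than one.

**Theorem 5.3.** *The mean extinction time of a subcritical multitype Galton–Watson process can be computed with relative error $\varepsilon$, in time polynomial in the size of the process and $1/\varepsilon$.*

PROOF: Fix the initial type, and let $\varepsilon\le1$. The vector $h=(I-M)^{-1}\mathbf 1\ge\mathbf 1$ solves a rational linear system, so $K=\max_ih_i$ has polynomially many digits. From $Mh=h-\mathbf 1\le(1-1/K)h$ we get
$$
P(\tau>t)\le\|M^t\mathbf 1\|_\infty\le K(1-1/K)^t .
$$
Choose an integer $T\ge K\log(K^2/\varepsilon)$, $T\ge1$, with polynomially many digits. Then $E(\tau-T)^+\le\varepsilon$.

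Put $t_0=0$ and $t_{l+1}=t_l+1+\lfloor\varepsilon t_l\rfloor$, and stop at the first $t_L\ge T$. Here $L=O(\varepsilon^{-1}\log(2T))$. Let
$$
U=\sum_{l<L}(t_{l+1}-t_l)P(\tau>t_l).
$$
This is the expectation of $\tau\wedge t_L$ rounded up to the next grid point. If $t_l<\tau$, then $t_{l+1}\le(1+\varepsilon)\tau$. Hence
$$
E\tau-\varepsilon\le U\le(1+\varepsilon)E\tau .
$$
By Theorem 5.2 we can compute each probability in $U$ with relative error $\varepsilon$ and absolute error $\varepsilon/t_L$. Since $E\tau\ge1$, the total error is at most $4\varepsilon E\tau$. Now replace $\varepsilon$ by $\varepsilon/4$. ∎

REMARK 5.1: Apart from the appeal to Theorem A, the proof of Theorem 5.2 uses only (2.2) and (2.4). These remain true if some types belong to a maximizing player and the rest to a minimizing one. The finite horizon branching game therefore reduces, in polynomial time, to the approximate solution of the infinite horizon games (5.5).

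## 6. Rewards and Optimal Stopping

For (2.3) the orbit increases, and a simpler perturbation is enough.

**Theorem 6.1.** *For a Markov decision process with nonnegative rewards, every coordinate of $V_T$ can be computed with relative error $\varepsilon$, in time polynomial in the size of the process, $\log T$ and $1/\varepsilon$. This holds for maximization and for minimization.*

PROOF: The support of $V_t$ increases with $t$ and determines the support of $V_{t+1}$. It is therefore constant for $t\ge n$.

Compute $V_{n\wedge T}$ exactly. Its zero coordinates are also zero in $V_T$. If it has any others, let $v$ be the smallest of them. Put
$$
\varepsilon'=\varepsilon/10,\qquad \theta=1\wedge\frac{\varepsilon'v}{T+1},\qquad G=F+\theta\mathbf 1,\qquad x_0=\theta\mathbf 1 .
$$
The map $G$ is admissible, and the orbit of $x_0$ increases. Since the rows of transition probabilities sum to at most one,
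$$
V_T\le x_T\le V_T+\theta(T+1)\mathbf 1 .
$$
Thus $x_T$ is within a factor $1+\varepsilon'$ of $V_T$ on the support of $V_T$.

Equation (3.1) is now the optimality equation of a decision process with discount factor $1-p$. It has a unique solution, which can be found by linear programming.

Let $r^*$ be the largest reward. Lemma 3.1 gives $y_l\ge x_0$, and (3.1) gives
$$
\|y_l\|_\infty\le\|y_{l-1}\|_\infty+(T/k)(r^*+\theta).
$$
So all the vectors in Theorem 3.3 lie in $[\theta,(2T+1)(r^*+1)]^n$, and $\Lambda$ is polynomial in the input length. Theorem 3.3 and Remarks 3.1 and 3.2 yield $\hat x$ with $d(\hat x,x_T)\le2\varepsilon'$. On the support of $V_T$, this is within a factor $e^{3\varepsilon'}\le1+\varepsilon$ of $V_T$. ∎

## 7. Connections to Counting Problems

The eventual extinction probability, and the mean total progeny of a subcritical process, can both be computed to $j$ digits in time polynomial in $j$ and the size of the process. The time of extinction behaves differently.

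**Theorem 7.1.** *Each of the following problems is #P-hard under polynomial time Turing reductions. In both, the input is a subcritical multitype Galton–Watson process with its initial type, and $j$ is given in unary.*

*(a) Given $T$ in binary, compute $P(\tau\le T)$ to within $2^{-j}$.*

*(b) Compute $E\tau$ to within $2^{-j}$.*

PROOF: We reduce from counting the satisfying assignments of a formula in conjunctive normal form with at most three literals per clause (Valiant (1979)). Let their number be $A$.

*Encoding.* We encode assignments by residues, as in Stockmeyer and Meyer (1973). Give the variables the first primes $p_1,p_2,\dots$, and let $Q$ be the product of these primes. Impose two kinds of conditions on an integer $t$.

- For each variable $i$, the residue of $t$ modulo $p_i$ is $0$ or $1$.
- For each clause, some literal is true, where variable $i$ is true when $t\equiv1\pmod{p_i}$.

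Let $r$ be the number of conditions. The $l$th has the form $t\bmod m_l\in B_l$, where $B_l$ is nonempty and $m_l$ is a divisor of $Q$ of polynomial magnitude. By the Chinese remainder theorem, exactly $A$ of the integers $0,\dots,Q-1$ satisfy all the conditions. Put $\gamma=1/(10rQ^2)$.

*The process.* For each $l$ introduce types $(l,s)$, with $s$ a residue modulo $m_l$. If $s\in B_l$, an individual of type $(l,s)$ is childless with probability $\gamma$. In every other case it has one child, of type $(l,s+1)$.

Let $L_l$ be the index of the last generation in a line started from $(l,0)$, and let $e_l(t)=P(L_l=t)$. Then
$$
e_l(t)=\gamma(1-\gamma)^{c_l(t)}\,I(t\bmod m_l\in B_l),
$$
where $c_l(t)$ counts the integers $0\le s<t$ with $s\bmod m_l\in B_l$. Write $\pi(t)=\prod_le_l(t)$. For $0\le t<Q$, we have $\pi(t)=0$ unless $t$ satisfies all the conditions, in which case
$$
\gamma^r(1-rQ\gamma)\le\pi(t)\le\gamma^r. \tag{7.1}
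$$

Fix $\lambda\in[0,1]$. The ancestor has $r$ children of distinct new types, and the $l$th of them has one child. With probability $1-\lambda$ this child is of type $(l,0)$. With probability $\lambda$ it is of a further type, whose only child is of type $(l,0)$. The process is subcritical and of polynomial size.

We have $\tau=3+\max_l(L_l+I_l)$, where the $I_l$ are independent Bernoulli variables with mean $\lambda$. Hence, for $t\ge0$,
$$
g_t(\lambda):=P(\tau\le t+3)=\prod_{l=1}^r\big[P(L_l\le t)-\lambda e_l(t)\big]. \tag{7.2}
$$

*Interpolation.* For a function $g$ on $[0,1]$, let
$$
\Delta g=\frac{r^r}{r!}\sum_{i=0}^r(-1)^i\binom ri g(i/r).
$$
If $g$ is a polynomial of degree at most $r$, then $\Delta g$ is $(-1)^r$ times its coefficient of $\lambda^r$. By (7.2), $\Delta g_t=\pi(t)$.

An error $2^{-j}$ in the $r+1$ values of $g$ changes $\Delta g$ by at most $6^r2^{-j}$. Choose $j$, of polynomial magnitude, so that
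$$
6^r2^{-j}\le\gamma^{r+1}/5. \tag{7.3}
$$

(a) Add a new initial type which has one child. With probability $\gamma$ the child is of the old initial type, and otherwise it is of the new type. The process is still subcritical. Its probability of extinction by generation $T=Q+3$ is
$$
g(\lambda)=\sum_{t=0}^{Q-1}\gamma(1-\gamma)^{Q-1-t}g_t(\lambda).
$$
By (7.1),
$$
A\big(1-(r+1)Q\gamma\big)\le\gamma^{-r-1}\Delta g\le A .
$$
As $A\le Q$, the middle term is within $1/5$ of $A$. By (7.3), $r+1$ approximate evaluations of $g$ determine this term to within a further $1/5$. Rounding to the nearest integer gives $A$.

(b) For the process in (7.2), let
$$
g(\lambda)=E\tau=3+\sum_{t\ge0}[1-g_t(\lambda)].
$$
The series converges, so $-\Delta g=\sum_{t\ge0}\pi(t)$.

The integer $b=\sum_l|B_l|Q/m_l$ is easily computed and is at most $rQ$. We have $\pi(t+Q)=(1-\gamma)^b\pi(t)$, whence
$$
-\Delta g=\frac{\sum_{t<Q}\pi(t)}{1-(1-\gamma)^b}.
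$$
The denominator lies between $b\gamma(1-rQ\gamma)$ and $b\gamma$. Together with (7.1), this gives
$$
A(1-rQ\gamma)\le-b\gamma^{1-r}\Delta g\le\frac{A}{1-rQ\gamma}.
$$
The middle term is within $1/9$ of $A$. Since $b\gamma\le1$, (7.3) again allows us to recover $A$ by rounding. ∎

REMARKS:

**7.1** Theorems 5.2, 5.3 and 7.1 together answer the question of Section 1. The distribution function and the subcritical mean of the extinction time can be approximated in time polynomial in $1/\varepsilon$. They cannot be approximated in time polynomial in $\log(1/\varepsilon)$, unless every problem in #P is solvable in polynomial time.

**7.2** Monotonicity of the orbit is essential in Theorem 6.1. Suppose a reward may be paid according to the state occupied at time exactly $T$. Take the cycles $(l,s)$ above with $\gamma=0$, and pay one at time $T=Q$ if the state is $(l,s)$ with $s\in B_l$. Let the controller wait in an initial state, which pays nothing, for as long as he likes, and then jump to $(l,0)$ with $l$ uniformly distributed. The value is one if the formula is satisfiable, and at most $1-1/r$ otherwise. So with terminal rewards there is no fully polynomial approximation scheme unless P = NP.
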